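\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newenvironment{thm}[1]{\label{#1}{\bf Theorem.\ }\em}{\par}
\newenvironment{lem}[1]{\label{#1}{\bf Lemma.\ }\em}{\par}
\newenvironment{cor}[1]{\label{#1}{\bf Corollary.\ }\em}{\par}

\begin{document}
\setcounter{section}{-1}

\title[Root systems with an isotropic root]
{Generalized reflection root systems with an isotropic root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Gorelik and A.~Shaviv showed that the presence of an isotropic root
forces an irreducible GRRS (generalized reflection root system) to be
finite or affine, and that the minimal quotient of every GRRS is a weak
generalized root system. We give a short proof of both assertions
from the axioms; it does not use the classification of finite systems.
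\end{abstract}

\maketitle

\section{Introduction}

Generalized reflection root systems (GRRSs) were introduced by
M.~Gorelik and A.~Shaviv in~\cite{GS}. They extend the generalized root
systems of V.~Serganova~\cite{S}: the set of roots $R\subset V$ may now be
infinite, and the bilinear form on $V$ may have a kernel. The basic
structure theorem (\cite{GS}, Thm.~2.1) concerns a non-degenerate form.
It says that an irreducible system with an isotropic root is finite, and
that the axiom $\ZZ R\otimes_{\ZZ}\CC\cong V$ follows from the other
axioms once $R$ spans $V$. For an arbitrary form, it follows that an
irreducible GRRS with an isotropic root is finite or affine. This is a
combinatorial counterpart of C.~Hoyt's theorem on symmetrizable
Kac-Moody superalgebras~\cite{H}. In this note we give a simpler proof of
the structure theorem, in the generality of~\cite{GS}. The subsequent
enumeration of affine GRRSs in~\cite{GS} is not treated here.

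The proof in~\cite{GS} first shows that each root is non-orthogonal to
some isotropic root. It then bounds the Cartan integers of all pairs of
roots, and deduces that there are finitely many root lengths and finitely
many scalar products. The assertion about $\ZZ R$ is obtained by rescaling
the form so that it is rational on $R$. When there are isotropic roots,
this step rests on Serganova's classification, and the systems $D(2,1,a)$
with irrational $a$ have to be handled separately.

We start instead by showing that $V$ has a \emph{basis of isotropic
roots}. A non-isotropic root is determined by its Cartan integers against
this basis, which lie between $-2$ and $2$, and an isotropic root
differs from a non-isotropic one by a basis vector, up to sign.
This gives finiteness, with no need to compare two non-isotropic roots or
to control root lengths. The assertion about $\ZZ R$ then follows by
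averaging over the Weyl group. Neither a classification nor the
rationality of the form is needed, and there are no exceptional cases.

Several ingredients come from earlier work. The bound in
Lemma~\ref{bound} is due to Serganova (\cite{S}, Lem.~1.8) and is also
used in~\cite{GS}; we include the known computation. Counting
non-isotropic roots by their Cartan integers is a device used by
M.~Yousofzadeh in~\cite{Y1}, Sect.~3.1, and in~\cite{Y2}. There the
Cartan integers are bounded with the help of a root string axiom, which
is not assumed for GRRSs. Lemma~\ref{span} strengthens~\cite{GS},
Lem.~2.2.2. For finite systems its conclusions belong to the known
structure theory (see~\cite{S}, Prop.~2.6, and~\cite{Sh}, Sect.~2,~3);
the point here is that they can be proved in a few lines before
finiteness is known. Averaging over a finite group is, of course,
classical.

Section~\ref{defs} recalls the axioms.

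Section~\ref{nondeg} contains the theorem and its proof.

Section~\ref{quot} draws the consequences for an arbitrary form.

\section{Definitions}\label{defs}
The terminology in this section is that of~\cite{GS}.

\subsection{Notation}
We fix a complex vector space $V$ of finite dimension $n$ and a symmetric
bilinear form $(-,-)$ on it. A vector $\alpha$ is {\em isotropic} if
$(\alpha,\alpha)=0$. For a non-isotropic $\beta$ and any $v\in V$ put
$$\beta^{\vee}:=\frac{2\beta}{(\beta,\beta)},\qquad
k_{\beta,v}:=(\beta^{\vee},v),\qquad r_{\beta}v:=v-k_{\beta,v}\beta.$$
Then $(\beta^{\vee})^{\vee}=\beta$, and $r_{\beta}$ is an isometry of order
two sending $\beta$ to $-\beta$. The integral span and the complex span of
$X\subset V$ are written $\ZZ X$ and $\CC X$, and $\pm\alpha+X$ stands for
$(\alpha+X)\cup(-\alpha+X)$.

\subsection{Axioms}
Let $R$ be a non-empty subset of $V$, whose elements we call
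{\em roots}. We write $I$ for the set of isotropic roots and $N$ for the
set of non-isotropic ones. Consider the following conditions.

\smallskip
(GR0) No root lies in $\Ker(-,-)$.

(GR1) The natural map $\ZZ R\otimes_{\ZZ}\CC\to V$ is an isomorphism.

(GR2) If $\beta\in N$ and $\gamma\in R$, then $k_{\beta,\gamma}\in\ZZ$ and
$r_{\beta}\gamma\in R$.

(WGR3) If $\alpha\in I$, then $-\alpha\in R$, and for every $\gamma\in R$
with $(\alpha,\gamma)\neq0$ at least one of $\gamma+\alpha$,
$\gamma-\alpha$ is a root.
\smallskip

Condition (WGR3) says exactly that for each $\alpha\in I$ one can choose a
map $R\to R$ which interchanges $\alpha$ and $-\alpha$, fixes the other
roots orthogonal to $\alpha$, and moves each remaining root by
$\pm\alpha$; this is how it is stated in~\cite{GS}.

Suppose that all four conditions hold. Then $R$ is a {\em GRRS} if these
maps can be chosen invertible, and $R$ is a {\em WGRS} (weak generalized
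root system) if the form is non-degenerate.

\subsubsection{}
If $\alpha,\gamma$ are isotropic, then
$(\gamma\pm\alpha,\gamma\pm\alpha)=\pm2(\alpha,\gamma)$. Hence (WGR3) gives
\begin{equation}\label{pair}
\alpha,\gamma\in I,\ \ (\alpha,\gamma)\neq0\quad\Longrightarrow\quad
\gamma\in\pm\alpha+N.
\end{equation}

\subsubsection{}
Let $cl\colon V\to V/\Ker(-,-)$ be the projection. The set $cl(R)$ is the
{\em minimal quotient} of $R$. An infinite GRRS with a finite minimal
quotient is said to be {\em affine}.

\subsection{Direct sums}\label{sums}
The set $R$ is {\em irreducible} if it is not a union of two non-empty
mutually orthogonal subsets.

Suppose that the form is non-degenerate, and that $R$ spans $V$ and
satisfies (GR0), (GR2), (WGR3). Let $R=R_1\cup R_2$ be such a union, and
put $V_i:=\CC R_i$. The subspace $V_1\cap V_2$ is orthogonal to $V$, so
$V=V_1\oplus V_2$. Thus the form is non-degenerate on $V_i$, and
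$R_i=R\cap V_i$ inherits (GR0), (GR2), (WGR3). In particular, the notion
of irreducibility is unchanged if the two subsets are required to satisfy
the axioms, as in~\cite{GS}, Sect.~2. Moreover,
$\ZZ R=\ZZ R_1\oplus\ZZ R_2$, so (GR1) for both $R_i\subset V_i$ implies
(GR1) for $R\subset V$.

\section{The case of a non-degenerate form}\label{nondeg}
The following is Theorem~2.1 of~\cite{GS}, with an explicit bound added
in~(i).

\subsection{}
\begin{thm}{main}
Let the form be non-degenerate, and let $R$ be a spanning subset of $V$
satisfying {\rm (GR0), (GR2)} and {\rm (WGR3)}.

{\rm (i)} If $R$ is irreducible and $I\neq\emptyset$, then $R$ is finite;
in fact $|R|\leq(2n+1)5^n$.

{\rm (ii)} In all cases $R$ satisfies {\rm (GR1)}, that is, $R$ is a WGRS.
\end{thm}

\subsection{Proof of Theorem~\ref{main}}
The hypotheses in the first sentence of the theorem remain in force until
the end of the section. We need two lemmas.

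\subsubsection{}
\begin{lem}{bound}
If $\beta\in N$ and $\alpha\in I$, then
$k_{\beta,\alpha}\in\{0,\pm1,\pm2\}$.
\end{lem}
\begin{proof}
Let $(\alpha,\beta)\neq0$. Replacing $\alpha$ by $-\alpha$ if necessary, we
may assume that $\gamma:=\beta+\alpha$ is a root. With
$k:=k_{\beta,\alpha}\in\ZZ\setminus\{0\}$ we have
$(\gamma,\gamma)=(1+k)(\beta,\beta)$. So either $k=-1$, or $\gamma\in N$
and $k_{\gamma,\alpha}=k/(1+k)$ is an integer, which forces $k=-2$.
\end{proof}

\subsubsection{}
\begin{lem}{span}
Let $R$ be irreducible and let $\alpha_0\in I$. Then $I$ spans $V$, and
$I\subset\pm\alpha_0+\ZZ N$.
\end{lem}
\begin{proof}
Put $J:=I\cap(\pm\alpha_0+\ZZ N)$. Suppose that a root $\gamma$ is not
orthogonal to some $\alpha\in J$.

(a) If $\gamma\in I$, then $\gamma\in J$ by~(\ref{pair}).

(b) If $\gamma\in N$, then the isotropic root
$r_{\gamma}\alpha=\alpha-k_{\gamma,\alpha}\gamma$ lies in $J$.
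As $k_{\gamma,\alpha}\neq0$, we get $\gamma\in\CC J$.

Thus the roots outside $\CC J$ are orthogonal to the roots inside it.
Since $R$ is irreducible and $\alpha_0\in J$, all roots lie in $\CC J$,
that is, $J$ spans $V$. By (GR0) no root is orthogonal to all of $J$, so
(a) gives $I=J$.
\end{proof}

\subsubsection{Proof of finiteness}
Let $R$ be irreducible with $I\neq\emptyset$. By Lemma~\ref{span}, $V$ has
a basis $\alpha_1,\ldots,\alpha_n$ consisting of isotropic roots. For
$\beta\in N$ the numbers $k_{\beta,\alpha_i}=(\beta^{\vee},\alpha_i)$
determine $\beta^{\vee}$, as the form is non-degenerate, and hence they
determine $\beta$. By Lemma~\ref{bound} each of them takes at most five
values, so $|N|\leq5^n$.

Every $\gamma\in I$ is non-orthogonal to some $\alpha_i$, and then
$\gamma\in\pm\alpha_i+N$ by~(\ref{pair}). Hence $|I|\leq 2n|N|$, which
proves~(i).\qed

\subsubsection{Proof of (GR1)}
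By~\S~\ref{sums} and induction on $n$ we may assume that $R$ is
irreducible. Call $f\in V^*$ {\em integral} if $f(R)\subset\ZZ$.
It suffices to show that the integral functionals span $V^*$. Indeed, a
basis of $V^*$ chosen among them embeds $\ZZ R$ in $\ZZ^n$. Then
$\ZZ R\otimes_{\ZZ}\CC$ has dimension at most $n$, so its surjection onto
$V$ is an isomorphism.

Let $v\in V$ be annihilated by all integral functionals; we must show that
$v=0$. For $\beta\in N$ the functional $(\beta^{\vee},-)$ is integral, so
$v$ is orthogonal to $N$. If $R=N$, this gives $v=0$.

Otherwise fix $\alpha_0\in I$. The Weyl group
$W:=\langle r_{\beta}\mid\beta\in N\rangle\subset GL(V)$ fixes $v$. It is
finite, because it permutes the spanning set $R$, which is finite by~(i).
Put $P:=\sum_{w\in W}w$. For $\beta\in N$ we have
$P\beta=Pr_{\beta}\beta=-P\beta$, so $P\beta=0$. Lemma~\ref{span} now gives
$$P(R)\subset\{0,\pm P\alpha_0\}.$$
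As $R$ spans $V$, there is an integral functional $f$ with
$Px=f(x)P\alpha_0$ for all $x\in V$ (take $f=0$ if $P\alpha_0=0$).
Therefore $|W|v=Pv=f(v)P\alpha_0=0$, which proves~(ii).\qed

\section{The minimal quotient}\label{quot}
We now allow the form to be degenerate, and recover Corollary~2.1.1
of~\cite{GS}.

\subsection{}
\begin{cor}{affine}
Let $R\subset V$ be a GRRS.

{\rm (i)} The minimal quotient $cl(R)$ is a WGRS.

{\rm (ii)} If $R$ is irreducible and has an isotropic root, then $R$ is
finite or affine.
\end{cor}
\begin{proof}
The induced form on $V/\Ker(-,-)$ is non-degenerate, and the linear map
$cl$ is surjective and preserves scalar products. Hence $cl(R)$ spans this
space and inherits (GR0), (GR2), (WGR3) from $R$. So (i) follows from
Theorem~\ref{main}~(ii).

In the situation of (ii), $cl(R)$ has an isotropic root. It is also
irreducible, since a decomposition of $cl(R)$ into orthogonal subsets
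would pull back to one of $R$. By Theorem~\ref{main}~(i) the set $cl(R)$
is finite, which means that $R$ is finite or affine.
\end{proof}

\end{document}
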